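\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\bC}{\mathbf C}

\title[Geometric cobordism and sharp counting]{Geometric cobordism of finite covers and a sharp count of hyperbolic 3--manifolds that bound geometrically}
\author{Claude}
\date{Autonomous unpublished manuscript}

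\begin{document}

\begin{abstract}
We show that the number of cusped $3$-manifolds of volume $\le v$ that cover the right-angled ideal octahedron and bound geometrically is $v^{v/(2v_8)}e^{O(v)}$, where $v_8$ is the volume of the octahedron. The same formula holds without the bounding condition. The main tool is that finite covers of an arithmetic hyperbolic manifold of simplest type, closed or $3$-dimensional, are geometrically cobordant when they agree in stable cohomotopy. This also gives the exact growth rate of the arithmetic surfaces that bound geometrically.
\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, a \emph{hyperbolic manifold} is complete, connected, orientable and of finite volume. It \emph{bounds geometrically} if it is the whole boundary of a hyperbolic manifold with totally geodesic boundary \cite{LR}. It is an \emph{orientation cover} if it has an orientation-reversing isometric involution without fixed points.

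Geometric boundaries are special: in dimension three there are obstructions coming from the $\eta$-invariant \cite{LR} and from the cusps \cite{KRR}. Nevertheless, Kolpakov and Riolo \cite{KR} proved that at least $v^{Cv}$ cusped $3$-manifolds of volume $\le v$ bound geometrically, for some $C>0$ and all large $v$. This was extended to all dimensions by Chu and Kolpakov \cite{CK}, and to commensurability classes by Kolpakov, Riolo and Slavich \cite{KRiS}. These works leave the best constant undetermined.

Let $O\subset\HH^3$ be the right-angled ideal octahedron, $v_8\approx3.66$ its volume and $\Gamma_O$ its reflection group. An \emph{$O$-manifold} is a hyperbolic manifold that covers the orbifold $\HH^3/\Gamma_O$. Such manifolds are cusped and arithmetic, and they include the arithmetic examples of \cite{KR}. We find the optimal constant for this class.

\begin{thm}\label{thm:main}
The number of isometry classes of each of the following, with volume $\le v$, is
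\[
v^{\,v/(2v_8)}\,e^{O(v)}:
\]
\begin{enumerate}
\item $O$-manifolds;
\item $O$-manifolds that bound geometrically;
\item $O$-manifolds that bound geometrically and are not orientation covers.
\end{enumerate}
\end{thm}

The family in \cite{KR} uses sixteen octahedra for each vertex of a $4$-regular graph, which gives the constant $1/(16v_8)$. The manifolds counted in \cite{KR,CK,KRiS} are all orientation covers, and Chu and Kolpakov remark that they know no geometric boundary of another kind. To our knowledge, (3) gives the first such $3$-manifolds. In the family that we use, orientation covers reach at most half of the exponent (Lemma \ref{lem:rigid}), so we need a way of filling a manifold that does not rely on an involution.

Two oriented, possibly disconnected, hyperbolic manifolds are \emph{geometrically cobordant}, written $X\sim X'$, if $X\sqcup\overline{X'}$ is the totally geodesic boundary of an oriented, possibly disconnected, hyperbolic manifold. A finite cover $X\to M$, which need not be connected, has a class $[X]$ in the stable cohomotopy group $\pi^0(M)$. Two covers are \emph{stably equivalent} if they are isomorphic over the cusps and their classes agree relative to the cusps (Section \ref{sec:stable}).

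\begin{thm}\label{thm:cob}
Let $M=\HH^n/\Gamma$, $n\ge2$, be an arithmetic manifold of simplest type with $\Gamma<\mathrm O(f,k)$, where $f$ is an admissible form over the totally real field $k$. Suppose that $M$ is closed or that $n=3$. Then stably equivalent finite covers of $M$ are geometrically cobordant. If $k\ne\Q$, the cobordism is compact.
\end{thm}

The condition $\Gamma<\mathrm O(f,k)$ is the one under which $M$ is known to embed geodesically, and it is automatic for even $n$ \cite{KRS}. Although $M$ has super-exponentially many covers, they fall into few classes.

\begin{cor}\label{cor:finite}
Let $M$ be as in Theorem \ref{thm:cob}. If $M$ is cusped, its covers of degree $d$ represent $e^{o(d)}$ geometric cobordism classes. If $M$ is closed, all its finite covers together represent finitely many classes, and there is $d_0\geq1$ such that every connected cover $X$ of degree $d\in d_0\Z$ with $[X]=d$ bounds geometrically.
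\end{cor}

In dimension two we obtain a sharp count among all arithmetic surfaces.

\begin{cor}\label{cor:surfaces}
Let $\alpha(g)$ be the number of closed arithmetic surfaces of genus $\le g$ that geometrically bound a compact $3$-manifold. Then $\log\alpha(g)/(g\log g)\to2$.
\end{cor}

The previous lower bound was $(cg)^{g/8}$ \cite[Theorem 1.5]{CK}. The limit $2$ is also the one for all arithmetic surfaces \cite[Corollary 1.4]{BGLS}.

We prove Theorem \ref{thm:cob} in Section \ref{sec:cob}. A stable equivalence gives a zigzag of immersed cobordisms between the two covers. Each backward step is to be replaced with its complement in a finite-volume manifold. This requires the step to embed in such a manifold, which we arrange by first surrounding $M$ with many layers of widely spaced hypersurfaces.

Several ideas here come from earlier work. The layers are in the spirit of Charney--Davis hyperbolisation \cite{CD}. We build them by a variant of the colouring technique \cite{M} and of the canonical completion of Haglund and Wise \cite{HW}. Lemma \ref{lem:local} is a combination theorem of the type in \cite{BC}, and passing to complements is familiar from immersed surfaces \cite{Cal}.

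Theorem \ref{thm:main} is proved in Section \ref{sec:oct}. The lower bound applies Theorem \ref{thm:cob} to manifolds made of Minsky blocks \cite{CFMP,KR}, and the upper bound is combinatorial. For the related problem of counting all subgroups of a right-angled Coxeter group, see \cite{BPR}.

We do not improve the non-arithmetic part of \cite{KR} or control the volume of the bounded $4$-manifolds. We also do not know whether infinitely many geometric boundaries can have bounded volume \cite[Question 1.6]{KR}. Finally, our upper bound in dimension three applies only to $O$-manifolds, which leaves the following open.

\begin{quest}
Is $1/(2v_8)$ also the optimal constant among all cusped arithmetic $3$-manifolds?
\end{quest}

\section{The cobordism theorem}\label{sec:cob}

Throughout this section $M$ is as in Theorem \ref{thm:cob}.

\subsection{Stable equivalence}\label{sec:stable}

Let $\bC$ be the space of finite sets of particles in $\R^\infty$, each with a \emph{height} in $[0,1]$, where a particle disappears when its height reaches $0$ or $1$. By a theorem of May and Segal \cite{May,Seg}, $\bC\simeq\Omega^\infty\Sigma^\infty S^1$. So for a finite complex $Q$, homotopy classes of maps $Q\to\Omega\bC$ form the stable cohomotopy group $\pi^0(Q)$.

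A finite cover $X\to Q$, embedded fibrewise in $Q\times\R^\infty$, defines a map $\phi_X\colon Q\to\Omega\bC$: let each fibre rise from height $0$ to height $1$. Its class $[X]$ is the usual one given by the transfer \cite[Chapter 4]{Ad}. Disjoint unions give sums and fibre products give products. The stable stems $\pi_j^s$ are finite for $j>0$, with $\pi_1^s=\{0,\eta\}$ and $\pi_2^s=\{0,\eta^2\}$. The connected double cover of the circle has class $2+\eta\in\pi^0(S^1)=\Z\oplus\pi_1^s$.

Given an isomorphism $\theta$ between two covers over a subcomplex $Q_0$, we can make $\phi_X=\phi_{X'}$ on $Q_0$. The obstruction to a homotopy relative to $Q_0$ is a difference class $\delta(X,X',\theta)\in\pi^0(Q,Q_0)$.

\begin{defn}
Let $Q$ be $M$ with its cusps truncated, and $Q_0=\partial Q$. Two finite covers of $M$ are \emph{stably equivalent} if $\delta(X,X',\theta)=0$ for some $\theta$.
\end{defn}

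\subsection{Embedding}

Put $f'=f\oplus\langle1\rangle$, so that $\Gamma$ acts on $\HH^{n+1}$ preserving a hyperplane $H_0$. By \cite{KRS} (see also \cite[Theorem 2.2]{KRiS}), $\Gamma$ lies in a torsion-free, orientation-preserving arithmetic lattice $\Lambda<\mathrm O(f',k)$. Put $N=\HH^{n+1}/\Lambda$, which is compact if $k\ne\Q$. The group $\Lambda$ preserves a lattice $L\subset k^{n+2}$ over the integers of $k$. We scale the bilinear form $\langle\,,\rangle$ of $f'$ to be integral on $L$.

\begin{thm}[\cite{BHW}, {\cite[Corollary 1.4]{MM}}]\label{thm:sep}
In an arithmetic hyperbolic lattice of simplest type, geometrically finite subgroups, and products of two such subgroups, are closed in the profinite topology.
\end{thm}

Let $E\to N$ be a local isometry, with $E$ possibly incomplete and disconnected. Let $Z\subset E$ be the union of a compact set and finitely many cusps, each finitely covering a cusp of $N$. We call $Z$ \emph{embeddable} if each of its components lifts injectively to a finite cover of $N$.

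It is enough that each component lifts injectively to $\HH^{n+1}/K$ for some geometrically finite $K<\Lambda$. Indeed, Theorem \ref{thm:sep} and Scott's criterion \cite{Sco} then embed any compact part in a finite cover, and a cusp embeds once its cross-section does.

\begin{lemma}\label{lem:local}
For each $\kappa$ there is $r=r(\kappa)$ with the following property. Suppose that the exponential map at every $z\in Z$ is defined on the ball of radius $r$, which we view as a ball in $\HH^{n+1}$. Suppose also that it pulls $Z$ back to the intersection of this ball with a $\kappa$-quasiconvex set. Then $Z$ is embeddable.
\end{lemma}

\begin{proof}
Write $Z_s$ for the closed $s$-neighbourhood of $Z$, and put $c=3\kappa+4$. We claim that a geodesic segment $\gamma\subset Z_c$ with endpoints in $Z$ lies in $Z_{\kappa+1}$.

Given $x\in\gamma$, walk a distance $l$ along $\gamma$ in both directions, stopping if an endpoint is reached. Move each of the two resulting points into $Z$ by at most $c$, leaving endpoints of $\gamma$ fixed. If $l$ is large in terms of $c$, the segment joining the new points passes within $1$ of $x$. If $r$ is large in terms of $l$ and $c$, all of this happens well inside one of the given balls. Quasiconvexity then gives $x\in Z_{\kappa+1}$, as claimed.

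A path in $Z_{\kappa+1}$ with endpoints in $Z$ is homotopic in $E$ to a chain of segments of length $\le2\kappa+3$ with vertices in $Z$. Straighten the chain one vertex at a time. Each step takes a geodesic in $Z_{\kappa+1}$ to one in $Z_c$, which by the claim is again in $Z_{\kappa+1}$. So the path is homotopic to a geodesic in $Z_{\kappa+1}$.

Let $Z'$ be a component of $Z_{\kappa+1}$, with holonomy group $K<\Lambda$. Two points of $Z\cap Z'$ with the same image in $\HH^{n+1}/K$ are joined by a path in $Z'$ that develops to a closed path. The homotopic geodesic is then constant, so the two points coincide. Moreover, the developed image of $Z\cap Z'$ is $K$-invariant and quasiconvex, and its bounded neighbourhoods have finite volume modulo $K$. Hence so do those of the convex hull of the limit set, and $K$ is geometrically finite \cite{Bow}.
\end{proof}

\subsection{The core}

Fix stably equivalent covers $X,X'$ of $M$.

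\begin{lemma}\label{lem:core}
There is a geometrically finite group $G$, with $\Gamma\le G<\Lambda$ and domain of discontinuity $\cD$, such that:
\begin{enumerate}
\item $M$ embeds in $\HH^{n+1}/G$, all cusps have maximal rank, and $T=\cD/G$ is compact;
\item there are a finite cover $Y'$ of $\HH^{n+1}/G$, and a finite cover $Y$ of this manifold cut along $M$, with $\partial Y=X\sqcup\overline{X'}$;
\item the covers of $T$ induced by $Y$ and $Y'$ have the same class in $\pi^0(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is closed, take $G=\Gamma$. Otherwise, put a cusp of $M$ at infinity in the upper half-space, with $H_0=\{x_n=0\}$. The reflection in $H_0$ commensurates $\Lambda$, so $\Lambda$ contains translations $x_n\mapsto x_n+2a$ with $a$ arbitrarily large. They commute with the cusp subgroup of $\Gamma$.

Choose one such translation for each cusp, long enough that all the $\Gamma$-translates of the half-spaces $\{\pm x_n\ge a\}$ are disjoint. Remove the interiors of these half-spaces, take the quotient by $\Gamma$, and glue the new boundary components in pairs by the translations. The result is a complete manifold $\HH^{n+1}/G$ whose cusps have maximal rank, and $T$ is the double of $Q$ along $Q_0$.

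In both cases, cutting along $M$ leaves an upper and a lower copy of $M\times[0,\infty)$, up to homotopy, joined along the cusps. Let $Y'$ be given by $X'$ on both. Let $Y$ be given by $X$ on the upper one and by $X'$ on the lower one, glued by $\theta$. The relative homotopy from $\phi_X$ to $\phi_{X'}$ on the upper half of $T$ proves (3).
\end{proof}

\subsection{The walls}

\begin{lemma}\label{lem:dense}
The vectors $v\in k^{n+2}$ with $v^\perp$ anisotropic over $k$ are dense in $\R^{n+2}$.
\end{lemma}

\begin{proof}
If $k\ne\Q$, the form $f'$ is itself anisotropic. Let $k=\Q$. By weak approximation, it suffices to find a prime $p$ and $v\in\Q_p^{n+2}$ with $v^\perp$ anisotropic, since this is an open condition.

If $M$ is closed, then $f$ is anisotropic over some $\Q_p$ and we take the last basis vector. If $M$ is cusped and $n=3$, then $f'$ is the sum of a hyperbolic plane and a definite ternary form. By Hilbert reciprocity, the latter is anisotropic over some $\Q_p$. Every $5$-dimensional form of Witt index one over $\Q_p$ contains the anisotropic quaternary form, and we take $v$ orthogonal to it.
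\end{proof}

Give $\cD$ a $G$-invariant Riemannian metric. As $T$ is compact, we can choose a $G$-invariant family $\cA$ of hyperplanes, called \emph{walls}, with finitely many orbits and the following properties.
\begin{itemize}
\item[(W1)] Each wall $A$ has a normal vector $v_A\in L$, chosen equivariantly, with $v_A^\perp$ anisotropic.
\item[(W2)] Each $A$ bounds a closed half-space $A^+$ whose ideal boundary is a ball $D_A\subset\cD$. The interiors of these balls cover $\cD$. Their diameters are less than a tenth of the convexity radius of $T$.
\item[(W3)] Any set of at most $n+2$ walls whose balls meet pairwise has a non-singular Gram matrix.
\end{itemize}
Indeed, walls as in (W3) lie in distinct orbits. So (W3) is a generic condition on the orbit representatives, and Lemma \ref{lem:dense} lets us impose it together with (W1).

Let $P$ be the complement of the interiors of the $A^+$. It contains the hyperplanes $GH_0$ in its interior, and $P/G$ has finite volume and compact boundary.

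A \emph{clique} is a set of pairwise crossing walls, possibly empty. There are finitely many cliques modulo $G$. A union of closed chambers of a fixed finite arrangement is quasiconvex, because each chamber is convex and within bounded distance of a base point. So there is $\kappa$ such that any union of closed chambers of a clique is $\kappa$-quasiconvex. Fix $r=r(\kappa)$ as in Lemma \ref{lem:local}, and put $R=2r+2$.

\begin{lemma}\label{lem:cong}
There is a finite-index normal subgroup $\Lambda_1\lhd\Lambda$ such that:
\begin{enumerate}
\item distinct hyperplanes of $\Lambda_1A$ are more than $R$ apart, and the image $\Sigma_A$ of $A$ in $N_1=\HH^{n+1}/\Lambda_1$ is closed, embedded and two-sided;
\item if distinct walls $B,B'$ cross a common wall and $\Sigma_B$ meets $\Sigma_{B'}$, then $B$ crosses $B'$;
\item if $A_1,\dots,A_j$ is a clique and the hyperplanes $H_i\in\Lambda_1A_i$ are pairwise within distance $R$, then the arrangement of the $H_i$ is isometric to that of the $A_i$. In particular it has normal crossings.
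\end{enumerate}
\end{lemma}

\begin{proof}
We use the congruence argument of \cite{BHW}. Let $\Lambda_1$ be the kernel of the action on $L/lL$. Consider walls $A,B$ that are equal, cross, or cross a common wall; there are finitely many such pairs modulo $G$. If $\lambda,\lambda'\in\Lambda_1$ and $d(\lambda A,\lambda'B)\le R$, then
\[
\langle\lambda v_A,\lambda'v_B\rangle-\langle v_A,v_B\rangle
\]
is an algebraic integer divisible by $l$. It is bounded independently of $l$: at the identity place by the distance bound, and at the others because $f'$ is definite there. So it vanishes for large $l$.

If $A=B$, it follows that $\lambda v_A-\lambda'v_A$ is isotropic and orthogonal to $\lambda v_A$, hence zero by (W1). This proves (1), where $\Sigma_A$ is closed because $v_A^\perp$ is anisotropic. Statements (2) and (3) follow from the equality of the Gram matrices, from (W3), and from Witt's theorem.
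\end{proof}

\subsection{The block}

Let $A\mapsto q_A\in\N$ be $G$-invariant. A \emph{thickening of height $(q_A)$} consists of the following data, all $G$-equivariant:
\begin{itemize}
\item a complete hyperbolic manifold $U\supset P$ with convex polyhedral boundary and a free, properly discontinuous $G$-action, such that $U/G$ has finite volume and compact boundary;
\item a local isometry $U\to N_1$ extending the projection of $P$;
\item a locally finite family of hypersurfaces of $U$, called \emph{sheets}, and a locally constant \emph{label} $t=(t_A)\in\N^{\cA}$ on their complement.
\end{itemize}
These must satisfy three conditions.
\begin{itemize}
\item[(T1)] Each sheet has a \emph{type} $(A,j)$ with $0\le j\le q_A$, and is a component of the preimage of $\Sigma_A$. We call $A$ its \emph{colour}. Distinct sheets that meet have crossing colours.
\item[(T2)] Across a sheet of type $(A,j)$ with $j<q_A$, the coordinate $t_A$ passes from $j$ to $j+1$ and the others do not change. The sheets of the types $(A,q_A)$ are the facets of $\partial U$, and $t_A=q_A$ along them.
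\item[(T3)] We have $t_A\le q_A$, and the closure of $\{t=0\}$ is $P$. The support of $t$ is a clique. Along a sheet of colour $A$, it remains a clique when $A$ is added.
\end{itemize}

\begin{prop}\label{prop:thick}
For every $q\geq1$ there is a thickening with $q_A=q$ for all $A$.
\end{prop}

\begin{proof}
The polyhedron $P$ is a thickening of height zero. Given a thickening with $q_A=0$, we raise the height to $q$ on the orbit of $A$. Let $\mathrm{Lk}$ be the finite set of walls crossing $A$, and let $F$ be a facet of colour $A$.

\smallskip\emph{Step 1: extending the sheets.} Since $G$ acts freely on $\cA$, the facet $F$ is compact. It is convex, so $F=\widetilde F/K$, where $\widetilde F$ is a convex subset of a hyperplane of $\Lambda_1A$ and $K<\Lambda_1$ is convex cocompact. The other sheets meet $F$ in finitely many connected \emph{traces}. Each trace is cut out by the $K$-orbit of a hyperplane $H\in\Lambda_1B$, with $B\in\mathrm{Lk}$.

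For each $B$, only finitely many $K$-orbits in $\Lambda_1B$ meet $\widetilde F$. Apply Theorem \ref{thm:sep} to $K$ and to the products $K\cdot\mathrm{Stab}(H)$. We get a finite-index subgroup $\Lambda_2<\Lambda_1$ containing $K$, such that $F$ embeds in $N_2=\HH^{n+1}/\Lambda_2$ and these $K$-orbits lie in distinct $\Lambda_2$-orbits.

Each trace then extends to a closed embedded hypersurface $S\subset N_2$ that meets $F$ in this trace only. Give $S$ the type of the trace. By Lemma \ref{lem:cong}, two such hypersurfaces meet only if their colours cross, and together with the preimage of $\Sigma_A$ they have normal crossings.

\smallskip\emph{Step 2: colouring.} Let $\mathcal L$ be the finite set of $t\in\N^{\mathrm{Lk}}$ with clique support and $t_B\le q_B$ for all $B$. Call a type $(B,j)$ \emph{active} at $t$ if $\operatorname{supp}t\cup\{B\}$ is a clique and $t_B\in\{j,j+1\}$. For $j<q_B$, let $\sigma_{B,j}$ be the involution of $\mathcal L$ that exchanges $t_B=j$ with $t_B=j+1$ where $(B,j)$ is active, and fixes the other labels. Let $\sigma_{B,q_B}$ be the identity.

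If $B'$ crosses $B$, then $\sigma_{B',j'}$ does not affect whether $(B,j)$ is active, and it commutes with $\sigma_{B,j}$. So we can cut $N_2\times\mathcal L$ along every $S$ and reglue by the involution of its type, obtaining an unbranched finite cover of $N_2$. Along each component of the preimage of $S$, its type is active everywhere or nowhere. Declare the active components to be sheets, and cut along those of the types $(B,q_B)$. The result $\mathcal B'$ has finite volume and compact convex boundary.

By (T2), (T3) and Step 1, the labels of $U$ along $F$ define a lift of $F$ to $\mathcal B'$. This lift is a properly embedded two-sided hypersurface, and its traces and labels are the same as in $U$. Cut $\mathcal B'$ along it, and call the result \emph{the block} $\mathcal B$. It has two new facets isometric to $F$. Call $F^-$ the one along which $\mathcal B$ lies on the opposite side of $\Sigma_A$ from $U$, and $F^+$ the other.

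\smallskip\emph{Step 3: glueing.} Take copies $\mathcal B_1,\dots,\mathcal B_q$ of the block. Glue $F\subset U$ to $F^-\subset\mathcal B_1$, and $F^+\subset\mathcal B_j$ to $F^-\subset\mathcal B_{j+1}$. Put $t_A=j$ on $\mathcal B_j$. The successive copies of $F$ become sheets of types $(A,0),\dots,(A,q)$. The other sheets and the labels match across them, and the boundary stays convex.

Do this equivariantly for all the facets with colour in $GA$. These are pairwise disjoint by (T1), and $\mathrm{Lk}$ contains no wall of $GA$, so the operations do not interfere. Discard the components that miss $P$. Conditions (T1)--(T3) hold by construction; note that $t\ne0$ on every block. Repeating this for each orbit of walls proves the proposition.
\end{proof}

The universal cover of $U$ is a convex subset of $\HH^{n+1}$. Call a sheet of type $(A,j)$ \emph{high} if $j\ge1$.

\begin{lemma}\label{lem:sparse}
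On a ball of radius $r+1$ in the universal cover of $U$, each $t_A$ takes at most two consecutive values. The high sheets meeting the ball span an arrangement isometric to that of a clique.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cong} (1), the ball meets at most one sheet of each colour. This gives the first statement. If that sheet is high and has colour $A$, then $t_A\ge1$ on the whole ball. So the colours of the high sheets form a clique by (T3), and Lemma \ref{lem:cong} (3) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cob}}

\emph{Step 1: the homotopy.} Let $\widetilde\cN$ be the simplicial complex of cliques, and $\cN=\widetilde\cN/G$. By (W2), there is an equivariant map $\widetilde\cN\to\cD$ sending each vertex $A$ into $D_A$. Pull $Y$ and $Y'$ back to covers of $\cN$. By Lemma \ref{lem:core}, these have the same class in $\pi^0(\cN)$.

Let $\widetilde\Delta\subset[0,1]^{\cA}$ be the set of points with clique support, with the sup metric on its cubes. Put
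\[
\Delta=\{y\in\widetilde\Delta:\tfrac14\le\max y\le\tfrac34\}/G\ \cong\ \cN\times[\tfrac14,\tfrac34].
\]
Using the second factor as the loop parameter, we get a homotopy $\Phi_s\colon\Delta\to\bC$ from $\phi_Y$ to $\phi_{Y'}$, which is empty on $\cN\times\{\frac14,\frac34\}$. Let $\mathcal E_s$ be the space of pairs formed by a point $y\in\Delta$ and a particle of $\Phi_s(y)$. The projection $\mathcal E_s\to\Delta$ is a local homeomorphism, and the height $h\colon\mathcal E_s\to(0,1)$ is proper.

By compactness there is $\varepsilon>0$ such that every particle with height in $[0.1,0.9]$ continues uniquely when $y$ and $s$ vary by at most $\varepsilon$, with its height changing by less than $0.01$. Choose $0=s_0<\dots<s_p=1$ with gaps less than $\varepsilon$. Choose $q>5+1/\varepsilon$, and let $U$ be given by Proposition \ref{prop:thick}.

\smallskip\emph{Step 2: pulling back.} Put $\bar t_A=\max(t_A-1,0)/(q-1)$. The function $\bar t$ takes values in $\widetilde\Delta$ and jumps only across high sheets. By Lemma \ref{lem:sparse}, its values on a ball of radius $r+1$ lie in a cube of side $1/(q-1)<\varepsilon$ contained in $\widetilde\Delta$.

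Averaging $\bar t$ over unit balls in the universal cover gives a continuous equivariant map $u\colon U\to\widetilde\Delta$. It vanishes on $P$, it satisfies $\max u>\frac34$ on $\partial U$, and it is constant far out in each cusp. Let $E_i$ be the pull-back of $\mathcal E_{s_i}$ by $u$. It is an incomplete hyperbolic manifold with local isometries $E_i\to U/G\to N$.

The covers $Y$ and $Y'$ assign a finite set, equivariantly, to each component of $\HH^{n+1}\smallsetminus GH_0$. The half-spaces $A^+$ of a non-empty clique lie in a single such component. So the support of $t$ tells us how to extend $Y$ and $Y'$ beyond $P$. We obtain a cover $U_Y$ of $U/G$ cut along $M$, and a cover $U_{Y'}$ of $U/G$. Their parts over $\{\frac14<\max u<\frac34\}$ are $E_0$ and $E_p$, respectively.

\smallskip\emph{Step 3: the set $\{0.3\le h\le0.7\}\subset E_i$ is embeddable.} Consider a point of $E_i$ with $0.1\le h\le0.9$, lying over a point $x$ that is not on a sheet. Continue its particle from $u(x)$ to $\bar t(x)$, and call the new height $\bar h$. Then $|\bar h-h|<0.01$. Let $Z$ be the closure of $\{0.2\le\bar h\le0.8\}$. It contains $\{0.3\le h\le0.7\}$, and it is the union of a compact set and finitely many cusps.

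Let $z\in Z$, and consider the ball of radius $r$ about a corresponding point in the universal cover of $U$. It misses the boundary, since $\max\bar t<1$ on it. The values of $u$ and $\bar t$ on the ball lie in one cube of side less than $\varepsilon$, over which the particle of $z$ continues. So the ball lifts to $E_i$, and on this lift $\bar h$ is a function of $\bar t$. Hence $Z$ pulls back to the intersection of the ball with a union of closed chambers of the high sheets. This union is $\kappa$-quasiconvex by Lemma \ref{lem:sparse}, and Lemma \ref{lem:local} applies.

\smallskip\emph{Step 4: glueing.} Choose smooth functions $h_i$ on $E_i$, within $0.01$ of $h$ and constant far out in the cusps, having $0.4$ and $0.6$ as regular values. The corresponding level sets are compact. Continuation in $s$ identifies $\{0.2<h<0.8\}\subset E_i$ isometrically with an open subset of $E_{i+1}$. For $0\le i<p$, define subsets of $E_i$ by
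\[
I_i=\{0.4\le h_i\le0.6\},\qquad J_i=\{h_{i+1}\ge0.4,\ h_i\le0.6\}.
\]
By Step 3, $J_i$ embeds in a possibly disconnected finite cover of $N$. Let $J_i^c$ be the closure of its complement there. It lies above the hypersurface $\{h_i=0.6\}$ and below $\{h_{i+1}=0.4\}$, and these form its whole boundary.

Let $V\subset U_Y$ be the part below $\{h_0=0.4\}$. Its boundary consists of this hypersurface and the totally geodesic manifold $X\sqcup\overline{X'}$. Let $V'\subset U_{Y'}$ be the part below $\{h_p=0.4\}$. Each component of $U_{Y'}$ is convex and of finite volume, so it embeds in the quotient of $\HH^{n+1}$ by its holonomy group, which is geometrically finite. Thus $V'$ is embeddable, and it has a complement $V'^c$ as above. Put
\[
W=V\cup I_0\cup J_0^c\cup I_1\cup J_1^c\cup\dots\cup I_{p-1}\cup J_{p-1}^c\cup V'^c .
\]
Consecutive pieces lie on opposite sides of their common boundary, so their hyperbolic structures match. Each piece is complete, has finite volume, and is oriented by its local isometry to $N$. Therefore $W$ is an oriented hyperbolic manifold with totally geodesic boundary $X\sqcup\overline{X'}$. It is compact if $N$ is. \qed

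\subsection{Proof of the corollaries}

Glueing boundary components shows that $\sim$ is transitive, and that $X\sqcup Z\sim X'\sqcup Z$ implies $X\sim X'$.

\begin{proof}[Proof of Corollary \ref{cor:finite}]
If $M$ is cusped, the tori of $Q_0$ have $e^{o(d)}$ covers of degree $d$ up to isomorphism, and the group $\pi^0(Q,Q_0)$ is finite. So there are $e^{o(d)}$ stable equivalence classes.

Let $M$ be closed. By Theorem \ref{thm:cob}, the group generated by the cobordism classes of its covers is a quotient of a subgroup of $\pi^0(M)$. The latter is the sum of $\Z$, which records the degree, and a finite group. For a reflection $\rho\in\mathrm O(f,k)$, the cover $X$ with group $\Gamma\cap\rho\Gamma\rho$ has an orientation-reversing isometry, so $X\sqcup X\sim\varnothing$. Hence the quotient is finite. Take $d_0$ to be the order of the class of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
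The upper bound is \cite[Corollary 1.4]{BGLS}. For the lower bound, fix a closed arithmetic surface $M$ of genus $g_0$ with $k\ne\Q$, and let $d\ge8$ be a multiple of $d_0$. The Schur cover $\widetilde A_d$ of the alternating group has $H_1=H_2=0$. By obstruction theory, a cover $X\to M$ whose monodromy lifts to $\widetilde A_d$ has $[X]=d$. If $X$ is connected, it therefore bounds a compact manifold.

Frobenius' formula gives at least $(d!)^{2g_0-1}$ homomorphisms $\pi_1(M)\to\widetilde A_d$, and at most $4^{g_0}$ of them have the same projection to $A_d$. There are $(2+o(1))(d!)^{2g_0-1}$ homomorphisms to the symmetric group, and a proportion tending to one of them are transitive \cite{LS}. So we get at least $c\,(d!)^{2g_0-2}$ connected covers that bound, for some $c>0$. They have genus $1+d(g_0-1)$.

A given surface has at most $C^d$ covering maps of degree $d$ to $M$. Indeed, it has a fine net with $O(d)$ points, and two coverings that are close on the net are homotopic, hence equal. Thus $\log\alpha(g)\ge2g\log g-O(g)$.
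\end{proof}

\section{The octahedral case}\label{sec:oct}

Colour the faces of $O$ black and white, with adjacent faces of different colours. Then $\Gamma_O$ is generated by black reflections $b_1,\dots,b_4$ and white reflections $w_1,\dots,w_4$, where $b_i$ commutes with $w_j$ for $i\ne j$. The faces have normal vectors $(1,\pm1,\pm1,\pm1)$ for the form $f=-x_0^2+x_1^2+x_2^2+x_3^2$. So $\Gamma_O<\mathrm O(f,\Z)$, and Theorem \ref{thm:cob} applies to every $O$-manifold. Below, $C$ denotes a constant that may change from line to line.

\subsection{The upper bound}

\begin{lemma}\label{lem:graphs}
There are at most $C^dd^{\rho}$ connected graphs with at most $d$ vertices, valence at most $8$ and first Betti number at most $\rho$, with vertices and half-edges decorated by symbols from a fixed finite set.
\end{lemma}

\begin{proof}
There are at most $C^d$ choices for a decorated spanning tree with the remaining half-edges attached. If there are $2j$ of these, then $j\le\min(\rho,4d)$, and they can be paired in at most $(8d)^j$ ways.
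\end{proof}

An $O$-manifold made of $d$ octahedra is determined by the Schreier graph of a transitive action of $\Gamma_O$ on $d$ points, with torsion-free and orientation-preserving stabilisers. For generators $x,y$ of the same colour, an \emph{$xy$-cycle} is an orbit of $\langle x,y\rangle$, together with its $x$-edges and $y$-edges.

\begin{lemma}\label{lem:pair}
A generator $z$ of the other colour that commutes with $x$ and $y$ preserves no $xy$-cycle.
\end{lemma}

\begin{proof}
Otherwise $z\gamma$ fixes a vertex for some $\gamma\in\langle x,y\rangle$. By orientability, $\gamma$ has odd length, so it is an involution. Then $z\gamma$ is an element of order two in a stabiliser.
\end{proof}

\begin{prop}\label{prop:upper}
There are at most $C^dd^{d/2}$ $O$-manifolds made of $d$ octahedra.
\end{prop}

\begin{proof}
We choose a set of \emph{paid} edges of the Schreier graph, from which all the others are recovered by two rules.
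\begin{itemize}
\item[(R1)] Three edges of a square $b_iw_jb_iw_j$, with $i\ne j$, determine the fourth.
\item[(R2)] All the edges but one of an $xy$-cycle determine the last one.
\end{itemize}
To make the recovery unambiguous, we record the pair $\{x,y\}$ on both halves of each edge obtained by (R2). This is a bounded decoration of each vertex. Both rules join vertices that are already connected, so the paid edges form a connected spanning subgraph. By Lemma \ref{lem:graphs}, it suffices to pay for at most $3d/2$ edges.

\smallskip\emph{Step 1: the edges $w_1,w_2,w_3,b_4$.} Let $\nu$ be the number of orbits of $\langle w_1,w_2,w_3,b_4\rangle$. Let $2p$ be the total number of $w_iw_j$-cycles with $i<j\le3$. The quotient of the orbits by $b_4$ is a cubic graph with $d/2$ vertices and $3d/4$ edges. By Lemma \ref{lem:pair}, it has $p$ bicoloured cycles, each of which lifts to two cycles. Filling them with discs gives $\nu$ closed surfaces.

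Choose a spanning tree in the dual graph of each surface; these trees have $p-\nu$ edges in all. Pay for all the $b_4$-edges, and for one lift of each edge of the cubic graph that is not dual to a tree. The rest follow by (R1) and (R2), working inwards from the leaves. The cost is $5d/4-p+\nu$.

\smallskip\emph{Step 2: the edges $b_1,b_2,b_3$.} For $\{i,j,l\}=\{1,2,3\}$, the generator $b_l$ pairs up the $w_iw_j$-cycles. Call the set of $b_l$-edges between two paired cycles a \emph{band}. There are $p$ bands, and by (R1) each is determined by any one of its edges.

Pay for one edge in each $b_3$-band and each $b_2$-band. Then go through the $b_1$-bands in any order. Call one \emph{free} if at its turn (R2), applied to a $b_1b_2$-cycle, supplies one of its edges. Otherwise pay for one edge. If $\sigma$ bands are free, the cost of this step is $p-\sigma$.

\smallskip\emph{Step 3: the edges $w_4$.} The generator $w_4$ pairs up the $b_1b_2$-cycles. If there are $\omega$ of these, it suffices by (R1) to pay for $\omega/2$ edges.

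\smallskip The total cost is $5d/4+\nu+\omega/2-\sigma$, so it remains to prove that
\begin{equation}\label{eq:save}
\omega/2-\sigma\le d/4-\nu .
\end{equation}
Consider a $b_1$-band with $l$ edges, where $l$ is even. Suppose that it completes $c$ of the $b_1b_2$-cycles, so that $c\le l$.

If $c\ge l-1$, then one of these cycles has exactly one edge in the band, and the band is free. For $l>2$ this holds because $2c>l$. For $l=2$ it holds because $w_3$ exchanges the two edges and preserves no $b_1b_2$-cycle. So in all cases the band contributes at most $l/2-1$ to the left side of \eqref{eq:save}.

Let $n(x)$ be the size of the orbit of the vertex $x$ in Step 1. The band has $2l$ endpoints. Each has $n(x)\ge2l$, because its orbit contains its $w_2w_3$-cycle and the image of that cycle under $b_4$. Hence
\[
\frac l2-1\ \le\ \sum_x\Big(\frac14-\frac1{n(x)}\Big),
\]
where $x$ runs over these endpoints. Every vertex is an endpoint of exactly one $b_1$-band, so summing over the bands gives \eqref{eq:save}.
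\end{proof}

\subsection{Graphs and manifolds}

Let $\Theta$ be the graph with two vertices joined by four edges, labelled $1,\dots,4$. It contains six circles, one for each pair of labels. Given a cover $\cG\to\Theta$ of degree $m$, let $\Gamma_O$ act on $\{\text{vertices of }\cG\}\times\Z/2$. The generator $b_i$ moves along the edge labelled $i$, and each $w_j$ flips the second factor.

The subgroups $\langle b_i,w_j\rangle$ with $i\ne j$ act freely, and $\cG$ is bipartite. So this action defines an orientable manifold $M_\cG$ made of $4m$ octahedra, which is connected if $\cG$ is. It has one Minsky block for each vertex of $\cG$, that is, a copy of $O$ doubled along its white faces. The blocks are glued along thrice-punctured spheres, one for each edge. The cover $M_\cG\to M_\Theta$ is pulled back from $\cG\to\Theta$ by a map $M_\Theta\to\Theta$ that sends the six cusps to the six circles.

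\begin{lemma}\label{lem:cusps}
If $\cG$ and $\cG'$ are isomorphic over each of the six circles, then $M_\cG\sim M_{\cG'}$.
\end{lemma}

\begin{proof}
We may add the same cover of $\Theta$ to both, since it can be cancelled afterwards. So assume that over each circle they contain at least two trivial sheets and at least two connected double covers.

Let $Q_0$ be the disjoint union of the six circles, and $Q$ the mapping cylinder of $Q_0\to\Theta$. By Theorem \ref{thm:cob} and naturality, it suffices to find $\theta$ with $\delta(\cG,\cG',\theta)=0$ in $\pi^0(Q,Q_0)$. The group $\pi^0(Q)=\Z\oplus H^1(\Theta;\Z/2)$ injects into $\pi^0(Q_0)$. So the coboundary map $\pi^{-1}(Q_0)\to\pi^0(Q,Q_0)$ is onto.

An automorphism of $\cG$ over one circle defines a cover of the torus, and hence a class in $\pi^{-1}(S^1)=\pi_1^s\oplus\pi_2^s$. Composing $\theta$ with the automorphism changes $\delta$ by the coboundary of this class. For the swap of two copies of a cover $Y$, the cover of the torus is the product of $Y$ with the connected double cover, so the class is $\eta\cdot[Y]$. The trivial sheets give $\eta$ and the double covers give $\eta^2$. These generate $\pi^{-1}(S^1)$, so we can make $\delta=0$.
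\end{proof}

\begin{lemma}\label{lem:invol}
If $\cG$ is connected and has a deck transformation of order two, then $M_\cG$ bounds geometrically.
\end{lemma}

\begin{proof}
Compose the deck transformation with the flip of $\Z/2$. This gives an orientation-reversing involution of $M_\cG$. It preserves no block and none of the spheres, so it has no fixed points. As in \cite{KR,KRS}, take a manifold with boundary $M_\cG\sqcup\overline{M_\cG}$, and close up one boundary component by the involution.
\end{proof}

\begin{lemma}\label{lem:rigid}
Among the connected covers $\cG$ of degree $m\ge2$, at most $96$ give the same manifold up to isometry, and at most $C^mm^m$ give an orientation cover.
\end{lemma}

\begin{proof}
We argue as in \cite{KR}. The symmetric horosection of $O$ by unit squares induces on each cusp of $M_\cG$ a rectangular torus of size $2\times l$, where $l\ge2$ is the length of the corresponding cycle of $\cG$. So this cusp section is the one whose components all have systole $2$. Its Epstein--Penner decomposition \cite{EP} is the tessellation into octahedra, which is therefore preserved by isometries. The cover $\cG$ is recovered from the labelling of the faces of one octahedron, with $48$ choices, and from an ordering of the two classes of vertices.

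Isometries also preserve the white faces. Indeed, the four white faces of each octahedron lead to the same neighbour, while for $m\ge2$ the black ones do not. So a free involution of $M_\cG$ acts on $\cG$, possibly permuting the labels. It preserves no edge, because a thrice-punctured sphere has odd Euler characteristic. The quotient graph thus has $2m$ edges and at least $m$ vertices, and its first Betti number is at most $m+1$. It determines $\cG$ once we add bounded decorations that record the fixed vertices, the double cover, the labels and the bipartition. Now apply Lemma \ref{lem:graphs}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:upper} gives the upper bound for (1), and hence for (2) and (3). It remains to prove the lower bound for (3).

Consider connected covers of $\Theta$ of degree $m$ with a marked edge labelled $1$. They correspond to the subgroups of index $m$ in a free group of rank three. There are at least $(m!)^2$ of these, as we see by sending the first generator to a fixed $m$-cycle.

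For each such cover, record the cycle lengths over the six circles, and the lengths of the three cycles through the marked edge. There are at most $C^m$ possible records. So some set $\mathcal S$ of at least $C^{-m}(m!)^2$ marked covers shares a single record.

For $\cG_1,\cG_2\in\mathcal S$, cut the two marked edges at their midpoints and rejoin them crosswise. This gives a cover $\cG_1\#\cG_2$ of degree $2m$. It is connected, since the marked edges lie on cycles. Over each circle containing the label $1$, the two marked cycles merge into one, and all other cycles are unchanged. So $\cG_1\#\cG_2$ and $\cG_1\#\cG_1$ are isomorphic over each circle.

The cover $\cG_1\#\cG_1$ has a deck transformation exchanging its two halves. By Lemmas \ref{lem:cusps} and \ref{lem:invol}, the manifold $M_{\cG_1\#\cG_2}$ bounds geometrically.

The pair $(\cG_1,\cG_2)$ is recovered from $\cG_1\#\cG_2$ and its two new edges. So we obtain at least $|\mathcal S|^2/(2m)^2\ge C^{-m}m^{4m}$ covers. By Lemma \ref{lem:rigid}, they give at least $C^{-m}m^{4m}$ isometry classes, of which at most $C^mm^{2m}$ are orientation covers. All have volume $8mv_8$. Taking $m=\lfloor v/(8v_8)\rfloor$, we have
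\[
4m\log m=\frac{v\log v}{2v_8}+O(v),
\]
which completes the proof. \qed

\subsection{Concluding remarks}

\begin{rem}
We assume that $M$ is closed or that $n=3$ in order to have a dense supply of closed walls (Lemma \ref{lem:dense}). For cusped $M$ with $n\ge4$, every totally geodesic hypersurface of $N$ has cusps, and Lemma \ref{lem:cong} (1) fails.
\end{rem}

\begin{rem}
Proposition \ref{prop:upper} uses the global labelling of the faces. It does not cover arbitrary manifolds tessellated by right-angled ideal octahedra, for which we have only the lower bound.
\end{rem}

\end{document}
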